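\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\df}{def}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
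\newcommand{\fry}{\mathfrak{y}}
\newcommand{\sso}{\mathfrak{so}}

\begin{document}

\title[Flat Homogeneous Spaces with Prescribed Holonomy]{The Smallest Flat
Pseudo-Riemannian Homogeneous Spaces with Prescribed Non-Abelian Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated torsion-free two-step nilpotent group of rank $k$
is the discrete linear holonomy group of a flat pseudo-Riemannian
homogeneous manifold of dimension $2k+2$. We show that this dimension is the
least possible for generic groups, and that the manifold attaining it is
then unique, unless the group is of Heisenberg type with cyclic center. An
infinite family, for which we also compute the least dimension, shows that
genericity cannot be omitted. Without any genericity assumption, we
determine for each $c\geq 1$ all signatures in which the Zariski closure of
the linear holonomy can have a commutator subgroup of dimension $c$, and we
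classify the manifolds of least dimension. In particular, we find all
eight-dimensional flat homogeneous manifolds with non-abelian linear
holonomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected flat pseudo-Riemannian manifold of signature $(r,s)$,
$r\geq s$, with a transitive group of isometries. We do not assume that $M$
is complete. By the work of Wolf \cite{Wolf}, extended to incomplete
manifolds in \cite{DuIh_1,Baues}, the linear holonomy group of $M$ is
unipotent and at most two-step nilpotent. Baues and Globke \cite{BG}
discovered that it can be non-abelian. They proved that this requires
$\dim M\geq 8$, and they realized the integral Heisenberg group on an
incomplete manifold of signature $(4,4)$ and on a complete one of signature
$(7,7)$. Globke sharpened the bound to $s\geq 4$ in general \cite{Globke_2}
and to $s\geq 7$ for complete manifolds \cite{Globke_1}. He also realized
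every finitely generated torsion-free two-step nilpotent group as a
fundamental group \cite{Globke_1}, on a manifold whose linear holonomy is
abelian. These results leave open how large $M$ has to be for a given
non-abelian holonomy group, and what the smallest manifolds are.

We study both questions in terms of the Lie algebra $\frh$ of the Zariski
closure of the linear holonomy group. Our first result involves no
hypothesis on $\frh$. For $c\geq 1$, a flat homogeneous manifold of
signature $(r,s)$ with $\dim[\frh,\frh]=c$ exists if and only if
\begin{equation}
s\ \geq\ c+1+\Bigl\lceil\frac{1+\sqrt{8c+1}}{2}\Bigr\rceil
\label{eq_intro}
\end{equation}
(Corollary \ref{cor_commutator}). The least dimensions for $c=1,2,3,\ldots$
are thus $8$, $12$, $14$, $18$, $20$, $22$, $26,\ldots$, and the general
bounds of \cite{BG,Globke_2} are the case $c=1$.

Our second result concerns individual groups. Let $H$ be a finitely
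generated torsion-free two-step nilpotent group of rank $k$. We construct a
flat homogeneous manifold $M_H$ of signature $(k+1,k+1)$ with linear
holonomy group $H$. For a class of groups which we call \emph{ordinary}, we
prove that $H$ occurs as a discrete linear holonomy group in signature
$(r,s)$ if and only if
\begin{equation}
s\ \geq\ k+1
\label{eq_intro2}
\end{equation}
(Corollary \ref{cor_group}). Groups with generic structure constants are
ordinary. So are the free two-step nilpotent groups, the lattices in
products of Heisenberg groups, and all groups of rank at most seven whose
Malcev algebra has no abelian factor. The bound \eqref{eq_intro2} does not
extend to all groups without abelian factor: for an infinite family of them
we compute the least dimension exactly, and it is $k+O(\sqrt{k})$
(Proposition \ref{prop_star}). For the remaining groups we obtain a lower
bound (Theorem \ref{thm_group}), but not the exact value.

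Finally, we classify the manifolds of least dimension for both
\eqref{eq_intro} and \eqref{eq_intro2} (Theorem \ref{thm_rigid}). If
$c\geq 2$, each of them is one of the $M_H$, and so it is determined up to
isometry by its holonomy group. If $c=1$, there is exactly one further
family. This gives the list of all flat homogeneous manifolds of dimension
eight with non-abelian linear holonomy.

\section{Preliminaries}
\label{sec_prelim}

Put $V=\RR^{r,s}$ and $n=r+s$, where $r\geq s$. So $s$ is the largest
dimension of a totally isotropic subspace. For an integer $b\geq 0$, let
\[
\delta(b)=\min\Bigl\{j\geq 0 \Bigm| \binom{j}{2}\geq b\Bigr\}.
\]
The last summand in \eqref{eq_intro} is $\delta(c)$. For a Lie algebra
$\frh$ we write $\frh'=[\frh,\frh]$.

Let $M$ be a flat homogeneous manifold of signature $(r,s)$, with
development map $\tilde M\to V$, affine holonomy group
$\Gamma\subset\Iso(V)$ and linear holonomy group $\hol(\Gamma)$. The
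universal cover of the identity component of $\Iso(M)$ acts transitively on
$\tilde M$ and commutes with the deck transformations. It develops to a
connected Lie subgroup $L\subset\Iso(V)$ which centralizes $\Gamma$. Being
equivariant, the development map is a covering of an open orbit $\Omega$ of
$L$. We place the origin in $\Omega$.

View affine maps as matrices of size $n+1$, and let $\frg$ be the linear
span of all $\gamma-I$, $\gamma\in\Gamma$. This is an associative algebra.
Its elements are pairs $X=(A_X,v_X)$, with product $XY=(A_XA_Y,A_Xv_Y)$. We
also regard $X$ as the vector field $X(p)=A_Xp+v_X$. For a subspace
$\frc\subset\frg$, put $v(\frc)=\{v_X\mid X\in\frc\}$.

The following facts go back to Wolf \cite{Wolf}. We include the proof, as
we need them for the linear span and for an open orbit.

\begin{lem}\label{lem_wolf}
Let $X,Y,Z\in\frg$.
\begin{enumerate}
\item
$A_X$ is skew-adjoint, $XY=-YX$ and $XYZ=0$.
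\item
If $X(p)=0$ for some $p\in\Omega$, then $X=0$. In particular,
$X\mapsto v_X$ is injective.
\item
There is a linear map $V\to\sso(V)$, $w\mapsto S_w$, such that $(S_w,w)$
lies in the Lie algebra of $L$. It satisfies
\begin{equation}
S_wA_X=A_XS_w,\qquad S_wv_X=A_Xw.
\label{eq_S}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The field $X$ is $L$-invariant, which gives (2). It also shows that the
polynomial $\langle X(p),X(p)\rangle$ is constant on $\Omega$, hence on $V$.
So $A_X^*A_X=0$ and $A_X^*v_X=0$. If $X=\gamma-I$, then $I+A_X$ is
orthogonal, and therefore $A_X^*=-A_X$. By linearity this holds on $\frg$,
and so $X^2=0$ for all $X$. Polarization gives $XY=-YX$. Thus $Z$
anticommutes with each of $X$, $Y$ and $XY$, which forces $XYZ=0$. The map in
(3) exists because the orbit of $0$ is open, and \eqref{eq_S} says that
$(S_w,w)$ commutes with $X$.
\end{proof}

\begin{definition}
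The \emph{holonomy algebra} of $M$ is $\frh=\{A_X\mid X\in\frg\}$. We put
$k=\dim\frh$ and $c=\dim\frh'$.
\end{definition}

In $\frh$ we have $[A,B]=2AB$ and $\exp A=I+A$. So $I+\frh$ is the Zariski
closure of $\hol(\Gamma)$. (The restricted holonomy group of $M$ is of
course trivial.)

We use the theory of Malcev as presented in \cite[Chapter II]{Ragh}. A
finitely generated torsion-free nilpotent group $H$ is a lattice in a simply
connected nilpotent Lie group, and isomorphisms of lattices extend to these
Lie groups. The Lie algebra is called the \emph{Malcev algebra} of $H$. Its
dimension is the rank of $H$, and every nilpotent Lie algebra with rational
structure constants arises in this way. A discrete Zariski dense subgroup of
a unipotent group is a lattice. Hence, if $\hol(\Gamma)$ is discrete, then
$\frh$ is its Malcev algebra.

Let $\ker\frh=(\frh V)^\perp$ be the common kernel of $\frh$. Following
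\cite[Section 4]{BG}, we consider the totally isotropic subspace
\[
U_0=\frh V\cap\ker\frh,\qquad\text{with}\qquad U_0^\perp=\ker\frh+\frh V.
\]

\begin{lem}\label{lem_U0}
We have $v(\frg')\subset U_0$. If $A$ is central in $\frh$, then
$\im A\subset U_0$ and $AU_0^\perp=0$. For every $x\in V$, the space
$\frh x+U_0$ is totally isotropic.
\end{lem}
\begin{proof}
The vector $v_{XY}=A_Xv_Y$ lies in $\frh V$, and it lies in $\ker\frh$
because triple products vanish. If $A$ is central, then $\frh A=0$, so
$\im A\subset U_0$. As $A$ is skew-adjoint, $AU_0^\perp=0$. Finally,
$\langle Ax,Ax\rangle=0$ for all $A\in\frh$, and $U_0\perp\frh V$.
\end{proof}

In section \ref{sec_structure} we estimate the dimension of $\frh x+U_0$ for
generic $x$. The lower bounds for the signature follow in section
\ref{sec_bounds}, and the examples in section \ref{sec_examples} show that
they are attained. The manifolds of least dimension are classified in
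section \ref{sec_rigid}.

\section{Structure of the Generic Stabilizer}
\label{sec_structure}

The next proposition is the main use of homogeneity. It shows that the
linear parts are detected on the orthogonal space of the translation parts.

\begin{prop}\label{prop_key}
Let $\frc\subset\frg$ be a subspace on which $X\mapsto A_X$ is injective.
Put
\[
P=v(\frc)^\perp,\qquad
\frc_0=\{X\in\frc\mid\langle A_XP,P\rangle=0\}.
\]
\begin{enumerate}
\item
If $X\in\frc$ and $A_XP=0$, then $X=0$.
\item
For all $q$ in a dense open subset of $P$, the map $X\mapsto A_Xq$ is
injective on $\frc_0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $X\in\frc$, define a trilinear form on $V$ by
\[
\tau_X(w,y,z)=\langle A_XS_wy,z\rangle.
\]
It is symmetric in $y,z$, since $A_X$ and $S_w$ are commuting skew-adjoint
maps. Suppose that $q\in V$ satisfies $A_Xq\in v(\frc)$. Then $A_Xq$ is the
translation part of a unique element of $\frc$, which we denote by
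$\phi_qX$. Applying $S_w$ and using \eqref{eq_S}, we get
$A_XS_wq=A_{\phi_qX}w$. So
\begin{equation}
\tau_X(w,q,z)=\langle A_{\phi_qX}w,z\rangle,
\label{eq_tau}
\end{equation}
and this is skew in $w,z$. Recall that a trilinear form vanishes if it is
symmetric in one pair of arguments and skew in another.

(1) If $A_XP=0$, then $\im A_X\subset P^\perp=v(\frc)$. So \eqref{eq_tau}
holds for all $q\in V$, and $\tau_X=0$. Hence $A_{\phi_qX}=0$, and the
hypothesis on $\frc$ gives $\phi_qX=0$. This means that $A_Xq=0$ for all
$q$. Therefore $X=0$.

(2) Let $X\in\frc_0$. Then $A_XP\subset v(\frc)$, so \eqref{eq_tau} holds
for all $q\in P$, and $\tau_X$ vanishes on $P\times P\times P$. By
\eqref{eq_tau} again, $\phi_qX\in\frc_0$. We obtain endomorphisms $\phi_q$ of
$\frc_0$ which depend linearly on $q\in P$. For $q,q'\in P$ and $w\in V$,
\[
\langle v_{\phi_{q'}\phi_qX},w\rangle
=\langle A_{\phi_qX}q',w\rangle
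=-\tau_X(w,q,q').
\]
This is symmetric in $q,q'$, so the $\phi_q$ commute with each other.

Decompose $\frc_0\otimes\CC$ into their joint generalized eigenspaces. The
eigenvalues are given by finitely many $\RR$-linear maps $P\to\CC$, and each
of these has a joint eigenvector. By (1), no non-zero vector is annihilated
by all $\phi_q$, so none of these maps is zero. If $q$ lies outside their
kernels, then $\phi_q$ is invertible.
\end{proof}

From now on, $\frh$ is non-abelian. Fix a subspace $\frc\subset\frg'$ which
maps isomorphically onto $\frh'$, and let $P=v(\frc)^\perp$. Put
\[
e=\dim U_0-c,\qquad f=\dim P/(P\cap\ker\frh'),
\]
and for $x\in V$ put $\frh'_x=\{A\in\frh'\mid Ax=0\}$.

\begin{lem}\label{lem_stab}
We have $1\leq f\leq e=\dim P/U_0^\perp$, and there is $q\in V$ with
$\dim\frh'_q\leq\binom{f-1}{2}$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem_wolf} and \ref{lem_U0}, $v(\frc)$ is a $c$-dimensional
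subspace of $U_0$. So $U_0^\perp$ has codimension $e$ in $P$. It is contained
in $\ker\frh'$, hence $f\leq e$. Proposition \ref{prop_key}(1) gives
$f\geq 1$.

Choose $q\in P\setminus\ker\frh'$ as in Proposition \ref{prop_key}(2). For
$A\in\frh'_q$, the alternating form $\langle A\,\cdot\,,\cdot\,\rangle$
descends to the space $P/(\RR q+P\cap\ker\frh')$ of dimension $f-1$. If it
vanishes there, then $A=A_X$ with $X\in\frc_0$, and $Aq=0$ implies $A=0$.
\end{proof}

\begin{definition}
An abelian ideal $\fra$ of a two-step nilpotent Lie algebra $\frh$ is
\emph{admissible} if it contains $\frh'$ and every subspace
$\fry\subset\frh$ satisfies
\begin{equation}
\dim[\fry,\fra]\ \leq\ \binom{\dim[\fry,\frh]-\dim[\fry,\fra]}{2}.
\label{eq_adm}
\end{equation}
\end{definition}

Note that \eqref{eq_adm} implies $[\fry,\fra]\neq[\fry,\frh]$ whenever
$[\fry,\frh]\neq 0$.

Choose $x\in V$ such that both $\frh'_x$ and
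\[
\fra_x=\{A\in\frh\mid Ax\in U_0\}
\]
have the least possible dimension. Each condition defines a non-empty Zariski
open set, so such an $x$ exists. Put $i=\dim\frh/\fra_x$.

\begin{thm}\label{thm_structure}
The space $\fra_x$ is an admissible ideal which contains the center of
$\frh$, and $[\frh,\fra_x]\subset\frh'_x$. Moreover, $i\geq 1$ and
\begin{gather}
s\geq i+c+e,\label{eq_s}\\
\dim[\frh,\fra_x]\leq\binom{f-1}{2},\label{eq_b}\\
c\leq\binom{i}{2}+\binom{f-1}{2}.\label{eq_c}
\end{gather}
\end{thm}
\begin{proof}
By Lemma \ref{lem_U0}, $\fra_x$ contains the center, so it is an ideal. Since
$\frh U_0=0$, we have $[\frh,\fra_x]x=0$.

We claim that
\begin{equation}
\fra_xV\subset\frh x+U_0.
\label{eq_flanders}
\end{equation}
This is an instance of the lemma of Flanders \cite{Flanders} on spaces of
matrices of bounded rank. Let $A_1,\ldots,A_i$ span a complement of $\fra_x$,
and suppose that $Ay\notin\frh x+U_0$ for some $A\in\fra_x$ and $y\in V$. For
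small $t\neq 0$, the vectors $A_j(x+ty)$ and $A(x+ty)\equiv tAy$ are linearly
independent modulo $U_0$. This contradicts the choice of $x$.

Let $\fry\subset\frh$ be a subspace. Applying $\fry$ to \eqref{eq_flanders},
we find
\[
[\fry,\fra_x]V\subset[\fry,\frh]x.
\]
For $\fry=\fra_x$ the right hand side is zero. So $\fra_x$ is abelian, and
$i\geq 1$. In general, the right hand side has dimension at most
$m=\dim[\fry,\frh]-\dim[\fry,\fra_x]$. The skew-adjoint maps with image in a
given $m$-dimensional subspace form a space of dimension $\binom{m}{2}$. This
proves \eqref{eq_adm}.

The totally isotropic space $\frh x+U_0$ has dimension $i+c+e$, which gives
\eqref{eq_s}. Lemma \ref{lem_stab} and the choice of $x$ give
$\dim\frh'_x\leq\binom{f-1}{2}$, and \eqref{eq_b} follows. Finally, the
bracket induces a surjection $\Lambda^2(\frh/\fra_x)\to\frh'/\frh'_x$, which
proves \eqref{eq_c}.
\end{proof}

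\section{Dimension Bounds for Prescribed Holonomy}
\label{sec_bounds}

We keep the notation of section \ref{sec_structure}.

\begin{thm}\label{thm_commutator}
Let $M$ be a flat homogeneous manifold of signature $(r,s)$ whose holonomy
algebra has a commutator subalgebra of dimension $c\geq 1$. Then
\[
s\geq c+\delta(c)+1.
\]
If equality holds, then $e=1$ and $s=i+c+1$.
\end{thm}
\begin{proof}
By \eqref{eq_c},
\[
c\leq\binom{i}{2}+\binom{e-1}{2}\leq\binom{i+e-1}{2}.
\]
So $i+e-1\geq\delta(c)$, and the bound follows from \eqref{eq_s}. If
$e\geq 2$, then
\[
\binom{i+e-2}{2}-\binom{i}{2}-\binom{e-1}{2}=(i-1)(e-2)\geq 0.
\]
In this case $i+e-2\geq\delta(c)$, and the bound is strict. So equality
forces $e=1$, together with equality in \eqref{eq_s}.
\end{proof}

\begin{definition}
Let $\frh$ be a non-abelian two-step nilpotent Lie algebra. The
\emph{defect} of an admissible ideal $\fra$ is
\[
\df(\fra)=\dim\fra/\frh'-\delta(\dim[\frh,\fra]).
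\]
The ideal $\frh'$ is admissible of defect zero. We call $\frh$
\emph{ordinary} if all other admissible ideals have negative defect. A
finitely generated torsion-free two-step nilpotent group is \emph{ordinary}
if its Malcev algebra is.
\end{definition}

\begin{thm}\label{thm_group}
Let $M$ be a flat homogeneous manifold of signature $(r,s)$ with non-abelian
holonomy algebra $\frh$ of dimension $k$. Then
\[
s\geq k+1-\max\{\df(\fra)\mid\fra\subset\frh\text{ admissible}\}.
\]
If $\frh$ is ordinary, then $s\geq k+1$, and equality implies $e=1$ and
$s=i+c+1$.
\end{thm}
\begin{proof}
By \eqref{eq_b}, $e\geq f\geq 1+\delta(\dim[\frh,\fra_x])$. Together with
\eqref{eq_s}, this gives
\begin{equation}
s\ \geq\ k-\dim\fra_x/\frh'+e\ \geq\ k+1-\df(\fra_x)+(e-f).
\label{eq_defect}
\end{equation}
Both bounds follow. If $\frh$ is ordinary and $s=k+1$, then
$\df(\fra_x)\geq 0$, so $\fra_x=\frh'$. Hence $i+c=k$, and $e=1$ by
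\eqref{eq_s}.
\end{proof}

We now show that ordinary algebras are abundant. A non-abelian two-step
nilpotent Lie algebra $\frn$ is \emph{non-singular} if $[X,\frn]=\frn'$ for
all $X\notin\frn'$. Examples are the Heisenberg algebras and their complex,
quaternionic and octonionic analogues.

\begin{prop}\label{prop_ordinary}
Let $\frh\neq 0$ be two-step nilpotent without abelian direct factor, that
is, with center $\frh'$. Then $\frh$ is ordinary in each of these cases:
\begin{enumerate}
\item $\frh$ is free two-step nilpotent.
\item $\frh$ is a direct product of non-singular algebras.
\item $\frh$ is spanned by elements $Y$ with $\dim[Y,\frh]\leq 2$. This
holds in particular if $\dim\frh'\leq 2$.
\item $\dim\frh\leq 7$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\fra\neq\frh'$ is admissible with $\df(\fra)\geq 0$. Put
$\kappa=\dim\fra/\frh'$ and $b=\dim[\frh,\fra]$, so that
$b\leq\binom{\kappa}{2}$. As $\fra$ is not central, $b\geq 1$ and
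$\kappa\geq 2$.

In case (1), commuting elements are linearly dependent modulo $\frh'$, so
$\kappa\leq 1$. In case (2), \eqref{eq_adm} gives $[\frn,\fra]\neq\frn'$ for
each factor $\frn$, so $\fra\subset\frh'$. In case (3), \eqref{eq_adm} with
$\fry=\RR Y$ gives $[Y,\fra]=0$, so $b=0$. Each of these is a contradiction.
For (4), note that $1\leq b\leq\binom{c-b}{2}$, so $c-b\geq 2$ and $c\geq 3$.
Since $\Lambda^2(\frh/\fra)$ maps onto $\frh'/[\frh,\fra]$, we get
$\dim\frh/\fra\geq 3$. Hence $\dim\frh\geq 3+\kappa+c\geq 8$.
\end{proof}

A surjective linear map $\beta:\Lambda^2\RR^d\to\RR^c$ defines a two-step
nilpotent Lie algebra $\frh_\beta=\RR^d\oplus\RR^c$, and all of them arise in
this way. If $c=1$ and $d$ is odd, then $\frh_\beta$ always has an abelian
factor.

\begin{prop}\label{prop_generic}
Let $1\leq c\leq\binom{d}{2}$, with $d$ even if $c=1$. Then $\frh_\beta$ is
ordinary for all $\beta$ outside a proper algebraic subset of
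$\mathrm{Hom}(\Lambda^2\RR^d,\RR^c)$.
\end{prop}
\begin{proof}
For $c=1$, the generic $\frh_\beta$ is a Heisenberg algebra. Let $c\geq 2$,
and let $\beta$ be surjective with $\frh_\beta$ not ordinary. An admissible
ideal $\fra\neq\frh_\beta'$ of non-negative defect yields subspaces
$K=\fra\cap\RR^d$ and $B=[\frh_\beta,\fra]$, of dimensions $\kappa\geq 1$ and
$b<c$, such that
\[
b\leq\binom{\kappa}{2},\qquad\beta(K,K)=0,\qquad\beta(K,\RR^d)\subset B.
\]
For fixed $K$ and $B$, these are $c\binom{\kappa}{2}+(c-b)\kappa(d-\kappa)$
independent linear conditions on $\beta$. The pairs $(K,B)$ form a variety of
dimension $\kappa(d-\kappa)+b(c-b)$. The difference of the two numbers is
\[
c\Bigl(\binom{\kappa}{2}-b\Bigr)+b^2+(c-b-1)\kappa(d-\kappa).
\]
All three terms are non-negative. If $\kappa\geq 2$, one of the first two is
positive. If $\kappa=1$, then $b=0$ and the third is positive. So the maps
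$\beta$ in question lie in finitely many semialgebraic sets of positive
codimension.
\end{proof}

\section{Examples}
\label{sec_examples}

The first construction is related to the action on $\frn\oplus\frn^*$ used in
\cite{Baues,Globke_1}, which has abelian linear holonomy. Adjoining a unit to
$\frn$ makes the linear part faithful. The resulting domain is
translationally isotropic in the sense of Duncan and Ihrig \cite{DuIh_2}.

\begin{example}\label{ex_model}
Let $\frn$ be a two-step nilpotent Lie algebra of dimension $k$. The product
$XY=\frac12[X,Y]$ makes $R=\RR 1\oplus\frn$ a local associative algebra. For
$a=t+X$, put $\eps(a)=t$ and $\bar a=t-X$. Then $\eps$ is a homomorphism, and
\[
\overline{ab}=\bar b\bar a,\qquad\bar aa=\eps(a)^2.
\]
The group $N=1+\frn$ is the simply connected Lie group of $\frn$, and
$g^{-1}=\bar g$ in $N$. Give $R\oplus R^*$ the scalar product
$\langle(a,\alpha),(b,\beta)\rangle=\alpha(b)+\beta(a)$ of signature
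$(k+1,k+1)$. Then $N$ acts faithfully by the linear isometries
\[
g\cdot(a,\alpha)=\bigl(ga,\ \alpha(g^{-1}\,\cdot\,)\bigr).
\]
It preserves the half-space
\[
D=\{(a,\alpha)\mid\eps(a)>0\}.
\]
The action on $D$ is free and proper, because $(a,\alpha)\mapsto a/\eps(a)$
is an equivariant map to $N$.

Consider the following maps, where $h\in R$ with $\eps(h)>0$, $t\in\RR$, and
$\lambda\in R^*$ with $\lambda(1)=0$:
\[
(a,\alpha)\mapsto\bigl(ah,\ \alpha(\,\cdot\,h^{-1})\bigr),\qquad
(a,\alpha)\mapsto\bigl(a,\ \alpha+\lambda(\bar a\,\cdot\,)+t\eps\bigr).
\]
The first is clearly an isometry commuting with $N$. The second is an
isometry since $\lambda(\bar aa)=0$. It commutes with $N$ since
$\overline{ga}=\bar ag^{-1}$ and $\eps$ is $N$-invariant. Maps of the first
kind move any point of $D$ into $\{1\}\times R^*$, and those of the second
kind act on this set by all translations. So they generate a connected group
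which is transitive on $D$. For every lattice $H\subset N$,
\[
M_H=D/H
\]
is therefore a flat homogeneous manifold of signature $(k+1,k+1)$. It is
incomplete, its linear holonomy group is the discrete group $H$, and its
holonomy algebra is $\frn$. By Malcev's theorem, the isometry class of $M_H$
depends only on the abstract group $H$.
\end{example}

\begin{cor}\label{cor_commutator}
Let $c\geq 1$ and $r\geq s$. A flat homogeneous manifold of signature $(r,s)$
whose holonomy algebra satisfies $\dim\frh'=c$ exists if and only if
$s\geq c+\delta(c)+1$.
\end{cor}
\begin{proof}
The condition is necessary by Theorem \ref{thm_commutator}. Conversely,
choose a rational surjection $\beta:\Lambda^2\RR^{\delta(c)}\to\RR^c$ and a
group $H$ with Malcev algebra $\frh_\beta$. Its rank is $c+\delta(c)$. Take
the product of $M_H$ with a pseudo-Euclidean space of suitable signature.
\end{proof}

In the same way, Theorem \ref{thm_group} gives:

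\begin{cor}\label{cor_group}
Let $H$ be a finitely generated torsion-free two-step nilpotent group of rank
$k$, and let $r\geq s$. If $s\geq k+1$, then there is a flat homogeneous
manifold of signature $(r,s)$ whose linear holonomy group is discrete and
isomorphic to $H$. If $H$ is ordinary, the converse holds as well.
\end{cor}

\begin{example}\label{ex_heisenberg}
In Example \ref{ex_model}, let $\frn$ be a Heisenberg algebra with center
$\frn'=\RR Z$. Choose $\lambda\in R^*$ with $\lambda(1)=0$ and
$\lambda(Z)=1$. The form $\sigma(a,b)=\lambda(\bar ab)$ on $R$ is alternating
and $N$-invariant. It is non-degenerate, because $Z\in Rb$ for every
$b\neq 0$. The map $(a,b)\mapsto(a,\sigma(\,\cdot\,,b))$ identifies
$R\otimes\RR^2$ with $R\oplus R^*$. Under this identification the scalar
product becomes $\sigma\otimes\det$, and $N$ acts on the first factor. So
$\SL_2(\RR)$ acts by isometries which commute with $N$. Let
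\[
D^\times=\{(a,b)\mid(\eps(a),\eps(b))\neq(0,0)\}.
\]
This is the set of vectors not annihilated by $Z$, so it is preserved by the
centralizer of $N$. It is also the union of the $\SO_2$-translates of $D$.
Hence the identity component $C$ of the centralizer is transitive on
$D^\times$.

The fundamental group of $D^\times$ is $\ZZ$, and $N\times\ZZ$ acts on the
universal cover $\tilde D^\times$. Let $\theta:\tilde D^\times\to\RR$ be the
polar angle of $(\eps(a),\eps(b))$. Rotation by $-\theta$ maps
$\tilde D^\times$ to $D$. Together with $\theta$, this gives an equivariant
map to $D\times\RR$, where $\ZZ$ acts on $\RR$ by translations. So
$N\times\ZZ$ acts freely and properly. It commutes with the transitive action
of the universal cover of $C$. Thus
\[
M^\times_\Pi=\tilde D^\times/\,\Pi
\]
is a flat homogeneous manifold for every discrete subgroup
$\Pi\subset N\times\ZZ$. Its linear holonomy group is the projection of $\Pi$
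to $N$.
\end{example}

\begin{remark}
This projection need not be discrete. Let $H\subset N$ be a lattice, and let
$z\in N$ be central with no non-zero power in $H$. Then $H\times\{0\}$ and
$(z,1)$ generate a discrete group $\Pi$ whose projection meets the center of
$N$ in a dense subgroup. This happens already in dimension eight.
\end{remark}

We turn to groups which are not ordinary. Let $u\geq 5$ be such that
$c=\binom{u}{2}$ is even. Let $\frs_u=\RR Y\oplus K\oplus K'$ be the Lie
algebra in which $K\oplus K'$ is abelian, $K'$ is central, $\dim K=c$, and
$[Y,\cdot\,]$ maps $K$ isomorphically onto $K'$. It has dimension $k=2c+1$
and no abelian direct factor.

\begin{example}\label{ex_star}
Identify $K$ with $\sso_u$, fix an isomorphism $X\mapsto X'$ from $K$ to
$K'$, and fix a rational symplectic form $\omega$ on $K$. On
$\frg=\RR Y\oplus K\oplus K'\oplus\RR Y'$, define an anticommutative product
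and a symmetric bilinear form by
\[
YX=X',\quad X_1X_2=\omega(X_1,X_2)Y',\qquad
\langle Y,Y'\rangle=1,\quad\langle X_1',X_2\rangle=\omega(X_1,X_2),
\]
for $X,X_1,X_2\in K$. All other products and pairings between the summands
are zero. Then triple products vanish, the signature is $(c+1,c+1)$, and
$\langle ab,z\rangle$ is alternating in $a,b,z\in\frg$.

Let $W=(\RR^u)^4$ carry the quadratic form $2(w_1\cdot w_4+w_2\cdot w_3)$ of
signature $(2u,2u)$. The formulas
\[
Yw=(-w_2,0,w_4,0),\quad Xw=(Xw_3,Xw_4,0,0),\quad X'w=(-Xw_4,0,0,0)
\]
and $Y'w=0$ define a representation of the associative algebra $\frg$ by
skew-adjoint maps. So $G=1+\frg$ acts by isometries on the orthogonal sum
$\frg\oplus W$, by
\[
(1+a)\cdot(z,w)=(z+az+a,\ w+aw).
\]
On the first summand this is the simply transitive action which underlies the
compact examples of \cite{Baues}. In particular, $G$ acts freely and
properly.

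For $b\in\frg$ and $y\in W$, define $T:\frg\to W$ by $Tz=zy$. Both $T$ and
its adjoint $T^*$ commute with $\frg$. Hence the Killing field
\[
(z,w)\mapsto(zb-T^*w+b,\ Tz+y)
\]
satisfies \eqref{eq_S}, that is, it commutes with $G$. Its value $(b,y)$ at
the origin is arbitrary. So the identity component of the centralizer of $G$
has an open orbit $\Omega$ through the origin. The connected group $G$
permutes the open orbits and therefore preserves $\Omega$.

Let $\Gamma\subset G$ be a lattice belonging to the given rational structure.
The kernel of the linear part of $G$ is the rational subgroup $1+\RR Y'$. So
$\Omega/\Gamma$ is a flat homogeneous manifold with discrete linear holonomy
and with holonomy algebra $\frg/\RR Y'\cong\frs_u$. Its signature is
$(c+2u+1,c+2u+1)$.
\end{example}

\begin{prop}\label{prop_star}
Let $r\geq s$. Then $\frs_u$ is the holonomy algebra of a flat homogeneous
manifold of signature $(r,s)$ if and only if $s\geq c+2u+1$. The least
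dimension is thus $k+4u+1$, which is smaller than $2k+2$.
\end{prop}
\begin{proof}
Existence follows from Example \ref{ex_star}, and the last assertion from
$c\geq 2u$. Now let $M$ be any flat homogeneous manifold with $\frh=\frs_u$,
and return to the notation of sections \ref{sec_prelim} and
\ref{sec_structure}. Lift $Y$ to $\hat Y\in\frg$ and $K$ to a subspace
$\hat K\subset\frg$. We may take $\frc=\hat K\hat Y$. Put $y=v_{\hat Y}$. Then
$v(\frc)=Ky$ has dimension $c$, and $y\in P\cap\ker\frh'$ by Lemma
\ref{lem_wolf}.

Let $\kappa=\dim\fra_x/\frh'$. Since $[\frh,\fra_x]\neq\frh'$, we have
$\fra_x\subset K\oplus K'$, and so $\dim[\frh,\fra_x]=\kappa$. Now
\eqref{eq_adm} with $\fry=\frh$ reads $c\leq\binom{c-\kappa+1}{2}$, which
means $\kappa\leq\binom{u-1}{2}$. The function $j-\delta(j)$ vanishes at $0$
and is non-decreasing for $j\geq 1$. Therefore
\[
\df(\fra_x)\leq\binom{u-1}{2}-(u-1)=c-2u+2.
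\]

If $y\notin U_0^\perp$, then $f<e$, and \eqref{eq_defect} gives
$s\geq c+2u+1$. Suppose that $y\in U_0^\perp=\ker\frh+\frh V$. Since $K$
annihilates $\ker\frh+KV+K'V$, there is $w\in V$ with $Xy=XYw$ for all
$X\in K$. Then $\frh'w=Ky$ has dimension $c$, so $\frh'_w=0$. Hence
$\frh'_x=0$ and $\kappa=0$, and \eqref{eq_defect} gives
$s\geq k+1>c+2u+1$.
\end{proof}

\section{Classification of the Spaces of Least Dimension}
\label{sec_rigid}

We first determine the holonomy representation, and then the development
image. As before, $\frh$ is non-abelian.

\begin{lem}\label{lem_linear}
Suppose that $e=1$ and $n=2(i+c+1)$. Then $\frh'$ is the center of $\frh$,
and $\Gamma$ has a fixed point. With this point as origin, $V$ is
equivariantly isometric to the space $R\oplus R^*$ of Example
\ref{ex_model} for $\frn=\frh$.
\end{lem}
\begin{proof}
Write $P=\RR q\oplus U_0^\perp$. As $\frh'U_0^\perp=0$, we have
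$\frc_0=\frc$, and Proposition \ref{prop_key} shows that $A\mapsto Aq$ is an
isomorphism from $\frh'$ onto $v(\frc)$. Let $S=S_q$. By \eqref{eq_S}, $S$
maps $v(\frc)$ bijectively onto itself, and it preserves $U_0$. So it
preserves $P$ and $U_0^\perp$, and $Sq\equiv\mu q$ modulo $U_0^\perp$ for some
$\mu\in\RR$. For $A\in\frh'$ we get $SAq=ASq=\mu Aq$. Hence $\mu\neq 0$.

Let $V_+$ and $V_-$ be the generalized eigenspaces of $S$ for $\mu$ and
$-\mu$. They are $\frh$-invariant, totally isotropic and dual to each other.
Choose $y\in V_+$ with $y\equiv q$ modulo $U_0^\perp$. Then $\frh'_y=0$ and
$\frh'y=v(\frc)\subset U_0$. If $A\in\frh$ satisfies $Ay\in U_0$, then
$[\frh,A]y=0$, so $A$ is central and lies in $\fra_x$. Thus the image of
$\frh y$ in $V/U_0$ has dimension at least $i$, and $\dim\frh y\geq i+c$.
Moreover, $\frh y\subset U_0^\perp$ and $y\notin U_0^\perp$. For
$R=\RR I\oplus\frh$ we obtain
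\[
\dim Ry\geq i+c+1=n/2.
\]
It follows that $V_+=Ry$ and $V=V_+\oplus V_-$.

In particular, $S$ is invertible. So the $\Gamma$-invariant vector field
$(S,q)$ has exactly one zero, and $\Gamma$ fixes it. Move the origin to this
point, so that $\frg=\frh$. Let $p\in\Omega\setminus U_0^\perp$. By Lemma
\ref{lem_wolf}(2), $\dim\frh p=k$. Since $p$ is orthogonal to $\frh p$ but not
to $U_0$, the totally isotropic space $\frh p+U_0$ has dimension at least
$k+1$. Therefore
\[
k+1\leq n/2=\dim Ry\leq k+1.
\]
So $V_+\cong R$ as an $R$-module, and $V_-$ is its dual. Finally, $k=i+c$
means that $\fra_x=\frh'$, and $\fra_x$ contains the center.
\end{proof}

\begin{lem}\label{lem_domain}
In Example \ref{ex_model}, let $\frn\neq 0$ have center $\frn'$, of dimension
$c$. Let $\Omega$ be an open orbit of a connected Lie group $L$ of affine
isometries of $V=R\oplus R^*$ which centralizes $N$. Then either an isometry
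commuting with $N$ maps $\Omega$ onto $D$, or $c=1$ and $\Omega=D^\times$.
\end{lem}
\begin{proof}
An element $Z\in\frn'$ acts by $Z(a,\alpha)=(\eps(a)Z,-\alpha(Z)\eps)$. So the
$L$-invariant set
\[
F=\{w\in V\mid\dim\frn'w<c\}
\]
is a linear subspace. For $c\geq 2$ it is the hyperplane $\eps(a)=0$. For
$c=1$ it is the complement of $D^\times$. The group $L$ acts linearly on
$V/F$, and the image $\bar\Omega$ of $\Omega$ is an open orbit. In particular,
$0\notin\bar\Omega$.

We claim that any $S\in\sso(V)$ which commutes with $N$ is nilpotent or
invertible. The algebra $R\otimes\CC$ is local, so it is an indecomposable
module, and so is its dual. By the Krull--Schmidt theorem, $V\otimes\CC$ is
not a direct sum of three non-zero submodules. Hence $S$ has at most two
distinct eigenvalues. If $\mu\neq 0$ is one of them, the other is $-\mu$. This
proves the claim.

Let $p\in\Omega$, with image $\bar p\in V/F$, and let $L_1$ be the identity
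component of the stabilizer of $\bar p$ in $L$. The linear parts of the Lie
algebra of $L_1$ annihilate $\bar p\neq 0$, so they are nilpotent by the
claim. By Engel's theorem, $L_1$ is unipotent. Orbits of connected unipotent
groups are closed \cite[Theorem 3.1.4]{CG}. The orbit $L_1p$ is also open in
$p+F$, so $L_1p=p+F$. Thus $\Omega$ is the full preimage of $\bar\Omega$.

If $c\geq 2$, then $\bar\Omega$ is a half-line and $\Omega=\pm D$. If $c=1$,
then $\langle Z\,\cdot\,,\cdot\,\rangle$ induces an $L$-invariant area form
on the plane $V/F$. So $L$ acts on it through a connected subgroup of
$\SL_2(\RR)$ of dimension at least two. This is either $\SL_2(\RR)$ or the
identity component of the stabilizer of a line. In the first case,
$\Omega=D^\times$. In the second case, $\bar\Omega$ is a half-plane, and a
rotation from Example \ref{ex_heisenberg} maps $\Omega$ onto $D$.
\end{proof}

\begin{thm}\label{thm_rigid}
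Let $M$ be a flat homogeneous manifold with non-abelian holonomy algebra
$\frh$, and let $N$ be the simply connected Lie group of $\frh$. Put
$k=\dim\frh$ and $c=\dim\frh'$. Assume one of the following:
\begin{enumerate}
\item $\dim M=2(c+\delta(c)+1)$.
\item $\frh$ is ordinary and $\dim M=2k+2$.
\end{enumerate}
Then $M$ is isometric to $M_H$ for a lattice $H\subset N$, or $\frh$ is a
Heisenberg algebra and $M$ is isometric to $M^\times_\Pi$ for a discrete
subgroup $\Pi\subset N\times\ZZ$ with Zariski dense projection to $N$.
\end{thm}
\begin{proof}
Since $n\geq 2s$, equality holds in Theorem \ref{thm_commutator} or in
Theorem \ref{thm_group}, and $n=2s$. So Lemma \ref{lem_linear} applies. We
may therefore assume that $V=R\oplus R^*$ and that $\Gamma$ is a Zariski
dense subgroup of $N$. Then $L$ centralizes $N$. By Lemma \ref{lem_domain}, we
may also assume that $\Omega=D$, or that $\frh$ is a Heisenberg algebra and
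$\Omega=D^\times$.

The development map identifies $\tilde M$ with the universal cover of
$\Omega$. If $\Omega=D$, then the group of deck transformations of $M$ is
$\Gamma$. It is discrete and Zariski dense, hence a lattice in $N$. If
$\Omega=D^\times$, then every deck transformation of $M$ is a lift of an
element of $N$ to $\tilde D^\times$. So the deck transformations form a
discrete subgroup $\Pi$ of $N\times\ZZ$, whose projection to $N$ is $\Gamma$.
\end{proof}

\begin{cor}
Let $H$ be an ordinary group of rank $k$ whose commutator subgroup is not
cyclic. Up to isometry, $M_H$ is the only flat homogeneous manifold of
dimension at most $2k+2$ whose linear holonomy group is discrete and
isomorphic to $H$.
\end{cor}
\begin{proof}
The holonomy algebra of such a manifold is the Malcev algebra of $H$, and
$c\geq 2$. Apply Theorems \ref{thm_group} and \ref{thm_rigid}.
\end{proof}

\begin{cor}
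Let $N$ be the three-dimensional Heisenberg group. The flat
pseudo-Riemannian homogeneous manifolds of dimension eight with non-abelian
linear holonomy are exactly the following:
\begin{enumerate}
\item $M_H$, where $H\subset N$ is a lattice.
\item $M^\times_\Pi$, where $\Pi\subset N\times\ZZ$ is a non-abelian discrete
subgroup.
\end{enumerate}
\end{cor}
\begin{proof}
These manifolds have the stated properties by Examples \ref{ex_model} and
\ref{ex_heisenberg}. Conversely, in dimension eight Theorem
\ref{thm_commutator} forces $c=1$, so Theorem \ref{thm_rigid} applies. The
manifolds listed there have dimension $2k+2$, hence $k=3$.
\end{proof}

\end{document}
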